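\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,esint,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\aleq}{\lesssim}
\newcommand{\ageq}{\gtrsim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[Murat's compactness result on arbitrary open sets]{The Sharp Range of Murat's Compactness Result on Arbitrary Open Sets and Applications}
\author{Claude}
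\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Murat's lemma says that the positive cone of $H^{-1}(\Omega)$ is compactly embedded in $W^{-1,q}(\Omega)$ for $q<2$. Antil, Rautenberg and Schikorra proved a version for $H^{-s,2}(\Omega)$, $0<s\le1$, on bounded Lipschitz domains. We determine all pairs of Besov or Triebel--Lizorkin spaces of order $-s<0$ for which the lemma holds on every open set of finite measure. In particular, it holds for all $s>0$ and $1<q<p<\infty$ in the Bessel potential scale, and also in the Sobolev--Slobodeckij scale, where it was expected to fail. The proof extends Wolff's inequality to arbitrary open sets. On Lipschitz domains we find the exact gain in differentiability. As an application we obtain the Boccardo--Murat theorem on Mosco convergence in every order.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\Omega\subset\R^N$ be open. Murat \cite{Mu} showed that, if $\Omega$ is bounded and Lipschitz, non-negative distributions which converge weakly in $H^{-1}(\Omega)$ converge strongly in $W^{-1,q}(\Omega)$ for $q<2$. Brezis \cite{Br} removed the assumption on the boundary. Boccardo and Murat \cite{BM} used this compactness to prove Mosco convergence of obstacle sets. Their theorem is known in $W^{1,p}_0(\Omega)$ for all $1<p<\infty$; see the survey \cite{MR}.

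Antil, Rautenberg and Schikorra \cite[Theorem 1.1]{ARS} proved the fractional analogue, from $H^{-s,2}(\Omega)$ to $H^{-s,q}(\Omega)$, for $0<s\le 1$, $1<q<2$ and bounded Lipschitz $\Omega$. They expected it to hold with $2$ replaced by any $p$, and they left $q=1$ aside. They considered it likely to fail in the Sobolev--Slobodeckij scale, because the spaces $W^{s,p}_{loc}$ are not nested in $p$ \cite{MS}. Mosco convergence in Bessel potential spaces with $p\ne2$ and varying $s$ was later studied in \cite{CR}, but we know of no later extension of the compactness theorem itself.

Our goal is to find the exact range of validity of this theorem. Throughout,
\[
 X=A^{-s}_{p,a},\qquad Y=\tilde A^{-s}_{q,b},\qquad s>0,\quad 0<p,q,a,b\le\infty,
\]
where each of $A,\tilde A$ is either $B$ (Besov) or $F$ (Triebel--Lizorkin). As usual, the integrability exponent of an $F$-space is finite. We write $X(\Omega)$ for the space of restrictions to $\Omega$, with the quotient quasi-norm, and $X(\Omega)_+$ for the cone of its non-negative elements. Put $a^*=a$ if $A=B$ and $a^*=p$ if $A=F$. Likewise $b^*=b$ if $\tilde A=B$ and $b^*=q$ if $\tilde A=F$.

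\begin{theorem}\label{th:main}
Assume that
\begin{equation}\label{eq:cond}
 q<p\qquad\text{and}\qquad \frac1{b^*}-\frac1{a^*}\le\frac1q-\frac1p .
\end{equation}
Then for every open set $\Omega\subset\R^N$ of finite measure
\begin{equation}\label{eq:emb}
 \|h\|_{Y(\Omega)}\le C\,|\Omega|^{\frac1q-\frac1p}\,\|h\|_{X(\Omega)}\qquad\forall h\in X(\Omega)_+,
\end{equation}
with $C$ independent of $\Omega$, and bounded subsets of $X(\Omega)_+$ are precompact in $Y(\Omega)$.

Conversely, if \eqref{eq:cond} fails, then the compactness assertion fails for some bounded open set.
\end{theorem}

For two $F$-spaces, \eqref{eq:cond} reduces to $q<p$. Recall that, for $1<p<\infty$, $H^{\sigma,p}=F^\sigma_{p,2}$, while $W^{\sigma,p}$ is $F^\sigma_{p,p}$ for non-integer $\sigma$ and $F^\sigma_{p,2}$ for integer $\sigma$. Since distributional limits are unique, we obtain the following.

\begin{corollary}\label{cor:main}
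Let $\Omega$ be any open set of finite measure, $s>0$ and $1<q<p<\infty$. If $h_n\ge0$ and $h_n\rightharpoonup h$ in $H^{-s,p}(\Omega)$ or in $W^{-s,p}(\Omega)$, then $h_n\to h$ in each of
\[
 H^{-s,q}(\Omega),\qquad W^{-s,q}(\Omega),\qquad B^{-s}_{1,1}(\Omega).
\]
\end{corollary}

Thus the first expectation of \cite{ARS} is correct and the second is not. The last space covers the usual definitions for $q=1$, since it embeds in both $(1-\Delta)^{s/2}L^1$ and $F^{-s}_{1,2}$. No open set of infinite measure satisfies the corollary for all $p,q$ (Proposition~\ref{pr:infinite}). On Lipschitz domains one even gains derivatives, and Proposition~\ref{pr:lip} says exactly how many.

The difficulty lies at the boundary: an element of $X(\Omega)_+$ may have infinite mass near $\partial\Omega$, and need not have a non-negative extension. We overcome this with an inequality that also gives the next result.

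\begin{theorem}\label{th:wolff}
Let $\Omega\subset\R^N$ be any open set, $s>0$ and $0<p<\infty$. The cone $F^{-s}_{p,a}(\Omega)_+$ does not depend on $a\in(0,\infty]$. The corresponding quasi-norms are equivalent on it, with constants independent of $\Omega$.
\end{theorem}

For $\Omega=\R^N$ this is a known form of Wolff's inequality \cite{HW}; see \cite{JPW} and \cite[Chapter 4]{AH}. Finally, we extend the Boccardo--Murat theorem and \cite[Theorem 1.2]{ARS}.

\begin{theorem}\label{th:mosco}
Let $\Omega$ be any open set of finite measure, $s>0$, $1<p<r<\infty$ and $1<a,b<\infty$. Let $V$ and $Z$ be the closures of $C_c^\infty(\Omega)$ in $F^s_{p,a}$ and $F^s_{r,b}$, respectively. For $\psi\in Z$ the closed convex set
\[
 K(\psi):=\{v\in V:\ v\ge\psi\ \text{a.e.}\}
\]
is non-empty. If $\psi_n\rightharpoonup\psi$ in $Z$, then $K(\psi_n)$ converges to $K(\psi)$ in the sense of Mosco.
\end{theorem}

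Section~\ref{s:prelim} collects standard facts on function spaces and splines. The main work is Proposition~\ref{pr:key} in Section~\ref{s:key}. In Section~\ref{s:char} we dualize it and deduce Theorem~\ref{th:wolff} and \eqref{eq:emb}. Compactness and sharpness are proved in Section~\ref{s:conv}, and Theorem~\ref{th:mosco} in Section~\ref{s:mosco}.

\section{Notation and Preliminaries}\label{s:prelim}

Functions and distributions are real, and $h[u]$ denotes their pairing. We write $\aleq$ for an inequality up to an inessential constant, and $\approx$ for a two-sided one. On $\R^N$ we use the maximum norm, and $\M$ is the Hardy--Littlewood maximal operator.

For $1<p,a<\infty$, the Hahn--Banach theorem identifies $F^{-s}_{p,a}(\Omega)$ with the dual of the closure of $C_c^\infty(\Omega)$ in $F^{s}_{p',a'}$. So on a bounded Lipschitz domain our $H^{-s,p}(\Omega)$ is the space $H^{s,p'}_{00}(\Omega)^*$ of \cite{ARS}, and similarly for $W^{-s,p}(\Omega)$.

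For $j\ge0$ let $\D_j$ be the set of dyadic cubes $Q=x_Q+[0,\ell_Q)^N$ with $\ell_Q=2^{-j}$. The letters $P,Q,R$ always denote such cubes. For a family $t=(t_Q)$ put $t^{(j)}=\sum_{Q\in\D_j}|t_Q|1_Q$ and
\[
 \|t\|_{\mathbf b_{p,a}}=\big\|\big(\|t^{(j)}\|_{L^p}\big)_j\big\|_{\ell^a},\qquad
 \|t\|_{\mathbf f_{p,a}}=\big\|\,\|(t^{(j)})_j\|_{\ell^a}\big\|_{L^p}.
\]
We let $\mathbf x=\mathbf b_{p,a}$ if $A=B$, and $\mathbf x=\mathbf f_{p,a}$ if $A=F$.

We need some properties of B-splines; see \cite[Chapter 5]{DL}. Fix an integer $m\ge2$, and let $\phi$ be the convolution of $m$ copies of $1_{[0,1]^N}$. Then $0\le\phi\in C^{m-2}_c$, $\supp\phi=[0,m]^N$ and $\int\phi=1$. The functions $\phi_Q(x)=\phi((x-x_Q)/\ell_Q)$, $Q\in\D_j$, form a partition of unity. Every polynomial of degree $<m$ is a locally finite linear combination of them.

Call $P$ a \emph{parent} of $Q$, written $P\to Q$, if $\ell_P=2\ell_Q$ and $x_Q-x_P\in\ell_Q\{0,\dots,m\}^N$. The usual dyadic parent is one of the parents. The binomial refinement formula reads
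\[
 \phi_P=\sum_{Q:\,P\to Q}\mu_{QP}\,\phi_Q,\qquad \mu_{QP}\ge2^{-mN},\qquad \sum_{P:\,P\to Q}\mu_{QP}=1\quad(\ell_Q<1).
\]
For a family $f$ let $(Sf)_Q=\sum_{P\to Q}\mu_{QP}f_P$, which is $0$ if $\ell_Q=1$. By telescoping,
\begin{equation}\label{eq:tele}
 \sum_{Q\in\D_J}f_Q\phi_Q=\sum_{j=0}^J\sum_{Q\in\D_j}(f-Sf)_Q\,\phi_Q .
\end{equation}

By local linear independence of B-splines there are linear functionals $c_Q$, rescaled copies of a single one, with $|c_Q(u)|\aleq\fint_Q|u|$ and biorthogonal to the $\phi_R$ of the same generation. Hence $T_ju=\sum_{Q\in\D_j}c_Q(u)\phi_Q$ reproduces polynomials $\pi$ of degree $<m$. In particular $c_Q(1)=1$, and $c_Q(\pi)=(Sc(\pi))_Q$ if $\ell_Q<1$. Taylor's formula shows that $T_ju\to u$ in $C^{m-2}$ for $u\in C_c^\infty$.

Write $R\sim Q$ if $\ell_R=\ell_Q$ and $|x_R-x_Q|\le m\ell_Q$. Then
\begin{equation}\label{eq:nbr}
 R\sim Q,\quad P'\to R,\quad P\to Q\qquad\Longrightarrow\qquad P'\sim P .
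\end{equation}
The cube $Q^*=\{x:|x-x_Q|\le3m\ell_Q\}$ contains $\supp\phi_Q$, all $R\sim Q$, and all their parents. If $P\to Q$ then $Q^*\subset P^*$. Let $\Pi_Q$ be the space of polynomials of degree $<m$ if $\ell_Q<1$, and $\Pi_Q=\{0\}$ if $\ell_Q=1$.

Parts (a)--(c) of the next lemma are the theorems on local means, atoms and wavelets in negative order \cite[Sections 1.1.2, 1.1.3, 1.2.2]{T}. Part (d) is the usual Rellich theorem.

\begin{lemma}\label{la:facts}
Let $m$ be large enough, depending on $N,s,p,a$.
\begin{enumerate}[\upshape(a)]
\item Every $H\in X$ has order at most $m-2$, and $\|(\ell_Q^{s}|Q|^{-1}H[\phi_Q])\|_{\mathbf x}\aleq\|H\|_X$.
\item Let $g_Q\in L^\infty$ be supported in a fixed dilate of $Q$ and orthogonal to $\Pi_Q$. Then $\|\sum_Qg_Q\|_X\aleq\|(\ell_Q^s\|g_Q\|_\infty)\|_{\mathbf x}$. The series converges in $\mathcal S'$ if the right side is finite.
\item For sufficiently smooth Daubechies wavelets $\Psi^i_Q(x)=\Psi^i((x-x_Q)/\ell_Q)$, the map $H\mapsto(\ell_Q^s|Q|^{-1}H[\Psi_Q^i])$ is an isomorphism of $X$ onto $\mathbf x$, taken with at most $2^N$ entries per cube. In particular, the operators which delete terms of the wavelet expansion are uniformly bounded on $X$.
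\item If $\sigma_1>\sigma$ and $q_1\ge q$, a bounded subset of $B^{\sigma_1}_{q_1,\infty}$ with supports in a fixed compact set is precompact in $\tilde A^{\sigma}_{q,b}$.
\end{enumerate}
\end{lemma}

We also use that $A^\sigma_{p,a}$ increases with $a$, that $B^\sigma_{p,\min(p,a)}\subset F^\sigma_{p,a}\subset B^\sigma_{p,\max(p,a)}$, and that test functions are multipliers. In each argument $m$ and the wavelets are chosen to suit the finitely many spaces involved.

\section{An inequality for non-negative distributions}\label{s:key}

Fix $1<\lambda\le\Lambda<2^m$. A family of positive numbers $\beta=(\beta_Q)$ is \emph{admissible} if
\[
 \lambda\beta_P\le\beta_Q\le\Lambda\beta_P\qquad\text{whenever }P\to Q .
\]
The model case is $\beta_Q=\ell_Q^{-s}$. Two touching cubes of one generation are parents of a common cube, so their weights are comparable. Define
\[
 o_Q(u)=\min_{\pi\in\Pi_Q}\fint_{Q^*}|u-\pi|,\qquad u^\#=\sup_Q\ \beta_Q\,o_Q(u)\,1_{Q^*}.
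\]
This is a weighted form of the sharp maximal functions of \cite{DS}.

\begin{proposition}\label{pr:key}
Let $\Omega\subset\R^N$ be open and $\beta$ admissible. Let $H$ be a distribution on $\R^N$ of order at most $m-2$, such that $H\ge0$ in $\Omega$ and $|H[\phi_Q]|\le\beta_Q|Q|$ for all $Q$. Then
\[
 |H[u]|\le C(N,m,\lambda,\Lambda)\int_{\{u\ne0\}}u^\#\,dx\qquad\forall u\in C_c^\infty(\Omega).
\]
\end{proposition}

We will majorize $u$ by splines supported in $\Omega$ which change as little as possible from one generation to the next. The recursion is a variant of the play operator of hysteresis theory. The distinction between cubes on which $u$ is small and cubes on which it is close to a polynomial is taken from Netrusov's approach to spectral synthesis; see \cite[Chapter 10]{AH}.

\begin{proof}
Since $u$ can be replaced by $-u$, it suffices to bound $H[u]$ from above. Put $E=\{u\ne0\}$, $c_Q=c_Q(u)$, $o_Q=o_Q(u)$ and $M_Q=\fint_{Q^*}|u|$. Let $\pi_Q$ attain the minimum in $o_Q$.

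\underline{Step 0: Auxiliary quantities.}
Let $d=c-Sc$. For $R\sim Q$, the number $d_R$ depends linearly on $u$, is $O(M_Q)$, and vanishes on $\Pi_Q$. So $|d_R|\le C_0o_Q$ for a constant $C_0\ge1$. Define recursively
\[
 G_Q=\max\Big(\{C_0\beta_Qo_Q\}\cup\{G_P:P\to Q\}\Big),\qquad \delta_Q=G_Q/\beta_Q .
\]
Then
\begin{equation}\label{eq:G}
 G_Q\le C_0u^\#\ \text{ on }Q^*,\qquad o_Q\le\delta_Q,\qquad |d_R|\le\delta_Q\ \text{ for }R\sim Q .
\end{equation}
Let $I_Q$ be the convex hull of $\{c_R:R\sim Q\}$, and let $w_Q=\dist(0,I_Q)$. If $P\to Q$ and $R\sim Q$, then $(Sc)_R\in I_P$ by \eqref{eq:nbr}. So every point of $I_Q$ is within $\delta_Q$ of $I_P$. Consequently
\begin{equation}\label{eq:w}
 0\le w_Q\le|c_Q|,\qquad w_P\le w_Q+\delta_Q\ \text{ for }P\to Q .
\end{equation}

\underline{Step 1: The majorant.}
Let $\kappa=2/(\lambda-1)$, so that $\kappa\lambda=\kappa+2$. Call $Q$ \emph{wide} if $w_Q\ge2\kappa\delta_Q$. We define numbers $e_Q$ generation by generation. Put $z_Q=(Se)_Q-d_Q$ and
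\[
 e_Q=\begin{cases}\text{the point of }[\kappa\delta_Q,\,w_Q-\kappa\delta_Q]\text{ nearest to }z_Q&\text{if $Q$ is wide,}\\ 0&\text{otherwise.}\end{cases}
\]
Set $r=e-z=(c+e)-S(c+e)$. We have $0\le e_Q\le w_Q\le|c_Q|$. Hence, for large $J$, the function $\sum_{Q\in\D_J}e_Q\phi_Q$ is a non-negative element of $C_c^{m-2}(\Omega)$. By positivity and \eqref{eq:tele},
\[
 H[T_Ju]\le H\Big[\sum_{Q\in\D_J}(c_Q+e_Q)\phi_Q\Big]\le\sum_Q\beta_Q|r_Q|\,|Q| .
\]
As $H[T_Ju]\to H[u]$, it remains to prove
\begin{equation}\label{eq:goal}
 \sum_Q\beta_Q|r_Q|\,|Q|\aleq\int_Eu^\# .
\end{equation}

We record three bounds for $r$. From $|c+e|\le2|c|$ we get
\begin{equation}\label{eq:r1}
 |r_Q|\aleq M_Q .
\end{equation}
By \eqref{eq:G} and \eqref{eq:w}, $-\delta_Q\le z_Q\le w_Q+2\delta_Q$. Whether or not $Q$ is wide, this gives
\begin{equation}\label{eq:r2}
 \beta_Q|r_Q|\le(2\kappa+2)G_Q .
\end{equation}
Finally, suppose that $\ell_Q<1$ and that $Q$ and all its parents are wide. Then
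\[
 \kappa(S\delta)_Q-\delta_Q\le z_Q\le w_Q+2\delta_Q-\kappa(S\delta)_Q ,
\]
so $|r_Q|\le\big((\kappa+2)\delta_Q-\kappa(S\delta)_Q\big)^+$. Since $\beta_Q(S\delta)_Q\ge\lambda(SG)_Q$, in this case
\begin{equation}\label{eq:r3}
 \beta_Q|r_Q|\le(\kappa+2)(G-SG)_Q .
\end{equation}

Call $Q$ \emph{small} if $M_Q\le L\delta_Q$, and \emph{large} otherwise. The constant $L=L(N,m,\lambda)\ge1$ is fixed in Step~4.

\underline{Step 2: Small cubes.}
Let $Q\in\D_j$ and $x\in Q^*$. Let $Q_i\in\D_i$ be the cube containing $x$. Then $\beta_{Q_j}\approx\beta_Q$ and $\beta_{Q_{i+1}}\ge\lambda\beta_{Q_i}$. Equivalence of norms on polynomials gives $|\pi_Q(x)|\aleq M_Q$. It also gives $|\pi_R(x)-\pi_{R'}(x)|\aleq o_R+o_{R'}$ for consecutive members $R,R'$ of the sequence $Q,Q_j,Q_{j+1},\dots$. Since $\pi_{Q_i}(x)\to u(x)$, we obtain
\[
 |u(x)|\aleq M_Q+\sum_{i\ge j}o_{Q_i}\aleq M_Q+u^\#(x)/\beta_Q .
\]
If $Q$ is small, this and \eqref{eq:G} imply $\beta_Q|u(x)|\aleq u^\#(x)$.

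The point $x$ lies in boundedly many $Q^*$ of each generation, and their weights are comparable to the geometrically increasing numbers $\beta_{Q_j}$. Summing a geometric series,
\[
 \sum_{Q\text{ small}}\beta_Q|u(x)|\,1_{Q^*}(x)\aleq u^\#(x)1_E(x).
\]
Integration and \eqref{eq:r1} give \eqref{eq:goal} for the sum over small cubes.

\underline{Step 3: A monotone quantity.}
Let $y_Q=\beta_Qw_Q-2\kappa G_Q$, so that $Q$ is wide exactly when $y_Q\ge0$. If $P\to Q$, then $\beta_Qw_Q\ge\lambda\beta_Pw_P-G_Q$ by \eqref{eq:w}. Since $2\kappa\lambda\ge2\kappa+1$, it follows that
\[
 y_Q\ge\lambda y_P-(2\kappa+1)(G_Q-G_P),\qquad\text{hence}\qquad y_Q^+\ge y_P^+-(2\kappa+1)(G_Q-G_P).
\]
Therefore
\[
 \Gamma_Q:=\min(y_Q^+,G_Q)+(2\kappa+2)G_Q
\]
satisfies $\Gamma_Q-\Gamma_P\ge G_Q-G_P\ge0$. The family $D=\Gamma-S\Gamma$ thus satisfies
\begin{equation}\label{eq:D1}
 D_Q\ge(G-SG)_Q\ge0,\qquad \Gamma_Q-\Gamma_P\le2^{mN}D_Q\ \text{ for }P\to Q .
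\end{equation}
Moreover $\Gamma_Q\aleq u^\#$ on $\supp\phi_Q$, so \eqref{eq:tele} yields the pointwise bound
\begin{equation}\label{eq:D2}
 \sum_QD_Q\phi_Q\aleq u^\# .
\end{equation}

\underline{Step 4: Large cubes.}
Let $Q$ be large. Then $M_Q>o_Q$, and so $\ell_Q<1$. We claim that, for a suitable integer $\nu=\nu(N,m)$ and $L$ large enough,
\begin{enumerate}[(i)]
\item there is $Q'\subset Q$ with $\ell_{Q'}=2^{-\nu}\ell_Q$ and $w_{Q'}\ge(4\kappa+1)\delta_Q$;
\item $|Q^*\setminus E|\le2^{-\nu N-1}|Q|$.
\end{enumerate}

Let $x_0$ maximize $|\pi_Q|$ on $\overline Q$, and choose $Q'$ with $x_0\in\overline{Q'}$. On $Q^*$ we have $|\pi_Q|+\ell_Q|\nabla\pi_Q|\aleq|\pi_Q(x_0)|$. So we can fix $\nu$ such that
\[
 |c_R(\pi_Q)-\pi_Q(x_0)|\le\tfrac12|\pi_Q(x_0)|\qquad\forall R\sim Q' .
\]
For these $R$ we also have $|c_R(u-\pi_Q)|\aleq\delta_Q$, while $|\pi_Q(x_0)|\ageq M_Q-o_Q\ge(L-1)\delta_Q$. This proves (i) for large $L$. If (ii) fails, the Remez inequality for polynomials gives
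\[
 \int_{Q^*}|\pi_Q|\aleq\int_{Q^*\setminus E}|\pi_Q|\le|Q^*|\,o_Q .
\]
Then $M_Q\le C(N,m)\delta_Q$, which is impossible for large $L$. The claim is proved.

Let $\mathcal T(Q)=\{R\subset Q:\ell_R\ge2^{-\nu}\ell_Q\}$. We next show that
\begin{equation}\label{eq:charge}
 \beta_Q|r_Q|\aleq\sum_{R\in\mathcal T(Q)}D_R .
\end{equation}
If $Q$ and its parents are wide, this follows from \eqref{eq:r3} and \eqref{eq:D1}. Otherwise there is $P$, equal to $Q$ or to a parent of $Q$, with $y_P<0$. Then $G_P\le G_Q\le G_{Q'}$, and
\[
 \Gamma_{Q'}-\Gamma_P=\min(y_{Q'}^+,G_{Q'})+(2\kappa+2)(G_{Q'}-G_P)\ge G_Q .
\]
Indeed, if $G_{Q'}\ge2G_Q$ the second term is at least $G_Q$. If not, (i) and $\beta_{Q'}\ge\beta_Q$ give $y_{Q'}\ge(4\kappa+1)G_Q-4\kappa G_Q=G_Q$, so the first term is at least $G_Q$. On the other hand, $\Gamma_{Q'}-\Gamma_P\aleq\sum_{Q'\subset R\subset Q}D_R$ by \eqref{eq:D1}. Now \eqref{eq:r2} gives \eqref{eq:charge}.

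For $R\in\mathcal T(Q)$ we have $0\le\phi_R\le1_{Q^*}$, so (ii) implies $\int_E\phi_R\ge|R|/2\ageq|Q|$. Each $R$ belongs to at most $\nu+1$ of the sets $\mathcal T(Q)$. By \eqref{eq:charge} and \eqref{eq:D2},
\[
 \sum_{Q\text{ large}}\beta_Q|r_Q|\,|Q|\aleq\int_E\sum_RD_R\phi_R\aleq\int_Eu^\# .
\]
Together with Step 2 this proves \eqref{eq:goal}.
\end{proof}

\section{Representation of the Positive Cone}\label{s:char}

The dual form of Proposition~\ref{pr:key} says that $H$ can be changed outside $\Omega$ so that its coefficients gain a Carleson sequence as a factor.

\begin{proposition}\label{pr:rep}
Under the assumptions of Proposition~\ref{pr:key} there are $g_Q\in L^\infty$, supported in $Q^*$ and orthogonal to $\Pi_Q$, such that $H=\sum_j\sum_{Q\in\D_j}g_Q$ in the sense of distributions in $\Omega$. Moreover, the numbers $\gamma_Q=\|g_Q\|_\infty/\beta_Q$ satisfy
\begin{equation}\label{eq:carl}
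 \sum_Q\alpha_Q\gamma_Q|Q|\le C(N,m,\lambda,\Lambda)\int_\Omega\sup_Q\alpha_Q1_{Q^*}\,dx\qquad\text{for all }\alpha_Q\ge0 .
\end{equation}
\end{proposition}

\begin{proof}
Consider the space of families $v=(v_Q)$, $v_Q\in L^1(Q^*)$, with finite seminorm
\[
 \|v\|=\int_\Omega\sup_Q\beta_Q\,o_Q(v_Q)1_{Q^*}\,dx .
\]
Identify $u\in C_c^\infty(\Omega)$ with $(u|_{Q^*})_Q$. Only cubes with $Q^*\cap\supp u\ne\emptyset$ contribute, and for these $\beta_Qo_Q(u)\le C(u,\beta)(2^{-m}\Lambda)^j$ if $Q\in\D_j$. So $\|u\|<\infty$, and the truncations of this family to the generations $j\le J$ converge to it in the seminorm.

By Proposition~\ref{pr:key} and the Hahn--Banach theorem, $u\mapsto H[u]$ extends to a linear functional $\mathcal L$ with $|\mathcal Lv|\aleq\|v\|$. On the $Q$-th component, $\mathcal L$ is bounded on $L^1(Q^*)$ and vanishes on $\Pi_Q$. It is therefore given by some $g_Q\in L^\infty(Q^*)$ orthogonal to $\Pi_Q$. Convergence of the truncations gives the expansion of $H$.

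It suffices to prove \eqref{eq:carl} for finitely supported $\alpha$. Choose $v_Q$ with $\fint_{Q^*}|v_Q|=\alpha_Q/\beta_Q$ and $\int g_Qv_Q\ge\frac12\alpha_Q\gamma_Q|Q^*|$. Then $\beta_Qo_Q(v_Q)\le\alpha_Q$, and $\mathcal Lv\aleq\|v\|$ gives the result.
\end{proof}

Admissible weights come from the familiar device of a slowly varying envelope.

\begin{lemma}\label{la:env}
Let $0<\rho<\min(1,p,a)$, $\lambda=2^{s/2}$, $\Lambda=2^{s+1+N/\rho}$ and $2^m>\Lambda$. For every non-zero $t\in\mathbf x$ there is $\bar t\ge|t|$ such that $\|\bar t\|_{\mathbf x}\aleq\|t\|_{\mathbf x}$ and $\beta_Q=\ell_Q^{-s}\bar t_Q$ is admissible.
\end{lemma}

\begin{proof}
Consider finite paths of cubes, each step of which goes either up, from a cube to one of its parents, or down, in the opposite direction. Any two cubes are joined by such a path. Define
\[
 \bar t_Q=\sup\ 2^{-ks/2}\,2^{-n(1+N/\rho)}\,|t_R| ,
\]
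the supremum being over all $R$ and all paths from $R$ to $Q$ with $n\ge0$ steps up and $k\ge0$ steps down. Then $\bar t\ge|t|$ and $\bar t>0$. Extending a path by one step shows that $2^{-s/2}\bar t_P\le\bar t_Q\le2^{1+N/\rho}\bar t_P$ for $P\to Q$. So $\beta$ is admissible once $\bar t$ is finite.

Along such a path, the $i$-th step up starts from a cube of side at most $2^{i-1}\ell_R$. So the steps up move the corner of the cube by at most $m2^n\ell_R$ in total. By reversing the path, the steps down move it by at most $m2^k\ell_Q=m2^n\ell_R$. Thus $Q\cup R$ lies in a cube of side $\aleq2^n\ell_R$. If $Q\in\D_j$, then $R\in\D_i$ with $i=j+n-k$, and
\[
 |t_R|\aleq2^{nN/\rho}\M_\rho t^{(i)}\quad\text{on }Q,\qquad\text{where }\M_\rho f=(\M|f|^\rho)^{1/\rho}.
\]
Hence $\bar t^{(j)}\aleq\sup_i2^{-\min(1,s/2)|i-j|}\M_\rho t^{(i)}$. The norm bound follows from the maximal theorem, in the vector-valued form of Fefferman and Stein if $A=F$.
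\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:wolff} and of \eqref{eq:emb}]
Let $0\ne h\in X(\Omega)_+$, and take an extension $H$ with $\|H\|_X\le2\|h\|_{X(\Omega)}$. Apply Lemma~\ref{la:env} to $t_Q=\ell_Q^s|Q|^{-1}H[\phi_Q]$, and then Proposition~\ref{pr:rep}. In view of Lemma~\ref{la:facts}(a), we get
\begin{equation}\label{eq:factor}
 h=\sum_Qg_Q\ \text{ in }\Omega,\qquad \ell_Q^s\|g_Q\|_\infty=\bar t_Q\gamma_Q,\qquad\|\bar t\|_{\mathbf x}\aleq\|h\|_{X(\Omega)},
\end{equation}
where $\gamma$ satisfies \eqref{eq:carl}. No constant depends on $\Omega$.

\underline{Part 1: $X=F^{-s}_{p,a}$.}
Let $0<\theta<\min(1,p,a/2)$ and $r=p/\theta>1$. For $f\ge0$, \eqref{eq:carl} with $\alpha_Q=\bar t_Q^{\,\theta}\fint_Qf$ gives
\[
 \int f\sum_Q\bar t_Q^{\,\theta}\gamma_Q1_Q\aleq\int\M\Big(\sup_Q\bar t_Q^{\,\theta}1_Q\Big)\,\M f\aleq\|\bar t\|_{\mathbf f_{p,a}}^\theta\|f\|_{L^{r'}} .
\]
Thus $\|\bar t^{\,\theta}\gamma\|_{\mathbf f_{r,1}}\aleq\|\bar t\|^\theta_{\mathbf f_{p,a}}$. Multiplying by $\bar t^{\,1-\theta}$ and using H\"older's inequality,
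\[
 \|\bar t\gamma\|_{\mathbf f_{p,a_1}}\aleq\|\bar t\|_{\mathbf f_{p,a}},\qquad\frac1{a_1}=1+\frac{1-\theta}a\ge\frac1a+\frac12 .
\]
By \eqref{eq:factor} and Lemma~\ref{la:facts}(b), $\|h\|_{F^{-s}_{p,a_1}(\Omega)}\aleq\|h\|_{F^{-s}_{p,a}(\Omega)}$. Finitely many repetitions bring the last index below any given positive number. Since the spaces increase with this index, Theorem~\ref{th:wolff} follows.

\underline{Part 2: $X=B^{-s}_{p,a}$ and $|\Omega|<\infty$.}
Testing \eqref{eq:carl} with a single cube gives $\gamma_Q\aleq1$. Testing it with $\alpha\equiv1$ gives $\sum_Q\gamma_Q|Q|\aleq|\Omega|$. So $\|\gamma\|_{\mathbf b_{1/\tau,1/\tau}}\aleq|\Omega|^\tau$ for $0<\tau\le1$. H\"older's inequality, \eqref{eq:factor} and Lemma~\ref{la:facts}(b) yield
\begin{equation}\label{eq:bstep}
 \|h\|_{B^{-s}_{p_1,a_1}(\Omega)}\aleq|\Omega|^\tau\|h\|_{B^{-s}_{p,a}(\Omega)},\qquad\frac1{p_1}=\frac1p+\tau,\quad\frac1{a_1}=\frac1a+\tau .
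\end{equation}
By repetition this holds for every $\tau>0$.

In proving \eqref{eq:emb}, Theorem~\ref{th:wolff} allows us to assume $X=B^{-s}_{p,a^*}$ and $Y=B^{-s}_{q,b^*}$. We apply \eqref{eq:bstep} with $\tau=1/q-1/p$. Then $p_1=q$, and \eqref{eq:cond} says precisely that $a_1\le b^*$.
\end{proof}

\section{Proof of Compactness and Sharpness, Theorem~\ref{th:main}}\label{s:conv}

In this section $\tau=1/q-1/p$ and $\B=\{h\in X(\Omega)_+:\|h\|_{X(\Omega)}\le1\}$.

\subsection{Interior compactness}
As in \cite{Br,ARS}, this part rests on the fact that non-negative distributions are measures.

\begin{lemma}\label{la:local}
Let $q<p$ and $0\le\eta\in C_c^\infty(\Omega)$. Then $\{\eta h:h\in\B\}$ is precompact in $Y$.
\end{lemma}

\begin{proof}
The measures $\eta h$ have bounded masses $h[\eta]$, so they are bounded in $B^0_{1,\infty}$. If $q\le1$, Lemma~\ref{la:facts}(d) applies at once. If $q>1$, write $1/q=1-\theta+\theta/p$ with $0<\theta<1$. The $\eta h$ are also bounded in $B^{-s}_{p,\infty}$. H\"older's inequality for each Littlewood--Paley piece bounds them in $B^{-\theta s}_{q,\infty}$, and Lemma~\ref{la:facts}(d) applies again.
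\end{proof}

\subsection{Compactness up to the boundary}
Assume \eqref{eq:cond} and $|\Omega|<\infty$. Let $K\subset\Omega$ be compact and $U=\Omega\setminus K$. Choose $0\le\eta\in C_c^\infty(\Omega)$ with $\eta=1$ on an open set $O\supset K$.

Let $h\in\B$. By \eqref{eq:emb} for the open set $U$, there is $H\in Y$ with $H=h$ in $U$ and $\|H\|_Y\aleq|U|^\tau$. The distribution $g=\eta(h-H)$ is supported in $K$. It equals $h-H$ in $\Omega$ and $\eta h-H$ in $O$. As $h$ varies, $g$ stays bounded in $Y$.

Let $\mathcal P$ keep the wavelets whose support lies in $O$. Let $\mathcal P'$ keep those whose support meets $K$ but does not lie in $O$; there are only finitely many of these. Then $g=\mathcal P(\eta h-H)+\mathcal P'g$, and so
\[
 h=(H-\mathcal PH)+\mathcal P(\eta h)+\mathcal P'g\qquad\text{in }\Omega .
\]
The last two terms range over precompact subsets of $Y$, by Lemma~\ref{la:local} and because $\mathcal P'$ has finite rank. By Lemma~\ref{la:facts}(c), the first term has quasi-norm at most $C|U|^\tau$, with $C$ independent of $K$ and $\eta$. Since $|U|$ can be made arbitrarily small, $\B$ is totally bounded in the complete space $Y(\Omega)$. This proves the direct part of Theorem~\ref{th:main}.

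\subsection{Sharpness}
The following example proves the converse part.

\begin{example}
Let $\vartheta>1$. Take disjoint open intervals $J_j$ of length $j^{-\vartheta}$ in a bounded part of $\R$. For large $j$ choose a family $\F_j\subset\D_j$ of total measure $v_j\approx j^{-\vartheta}$, such that the cubes $Q^*$, $Q\in\F_j$, are disjoint and lie in $J_j\times(0,1)^{N-1}$. Let $\Omega$ be the union of all the corresponding open cubes $Q^\circ=x_Q+\ell_Q(-1,m+1)^N$. For a finitely supported sequence $\xi\ge0$ put
\[
 h_\xi=\sum_j\xi_j\,2^{js}v_j^{-1/p}\sum_{Q\in\F_j}1_{Q^\circ}.
\]
Then
\[
 \|h_\xi\|_{X(\Omega)}\approx\|\xi\|_{\ell^{a^*}},\qquad\|h_\xi\|_{Y(\Omega)}\approx\|(j^{-\vartheta\tau}\xi_j)\|_{\ell^{b^*}} .
\]
The lower bounds follow from Lemma~\ref{la:facts}(a), since $\supp\phi_Q\subset Q^\circ$. For the upper bounds, cancel the moments of $1_{Q^\circ}$ by a polynomial restricted to $x_Q+\ell_Q[-3,-2]^N\subset Q^*\setminus\Omega$, and use Lemma~\ref{la:facts}(b). In the $F$-case the last index plays no role, because the cubes are disjoint.

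If $q\ge p$, the unit vectors $\xi$ give a bounded sequence in $X(\Omega)_+$ which tends to $0$ in the sense of distributions in $\Omega$, while its $Y(\Omega)$ quasi-norms stay away from $0$.

If $1/b^*-1/a^*>\tau>0$, choose $\vartheta>1$ with $1/b^*-1/a^*>\vartheta\tau$. Then $\xi=n^{-1/a^*}1_{[n,2n)}$ gives a sequence which is bounded in $X(\Omega)_+$ and unbounded in $Y(\Omega)$.
\end{example}

The proof of Theorem~\ref{th:main} is complete. We now show that finite measure cannot be dispensed with.

\begin{proposition}\label{pr:infinite}
Write $s=k+\theta$ with an integer $k\ge0$ and $0<\theta\le1$. Let $1<q<p<\infty$ and $\theta p'>N$. If $|\Omega|=\infty$, some bounded subset of $H^{-s,p}(\Omega)_+$ is unbounded in $H^{-s,q}(\Omega)$.
\end{proposition}

\begin{proof}
Let $d(x)=\min(1,\dist(x,\R^N\setminus\Omega))$. We first recall the proof of Hardy's inequality
\begin{equation}\label{eq:hardy}
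 \|d^{-s}u\|_{L^{p'}(\Omega)}\aleq\|u\|_{H^{s,p'}}\qquad\forall u\in C_c^\infty(\Omega).
\end{equation}
Put $v=\nabla^ku$ and $f(x)=\sup_{B\ni x}r_B^{-\theta}\fint_B|v-v_B|$, where $r_B$ is the radius of the ball $B$ and $v_B$ the mean. Poincar\'e's inequality bounds $f$ by $C\M\nabla v$ if $\theta=1$, and its fractional version bounds $f$ by $C\M(-\Delta)^{\theta/2}v$ if $\theta<1$. So $\|f\|_{L^{p'}}\aleq\|u\|_{H^{s,p'}}$. For $N/\theta<r<p'$, telescoping over shrinking balls gives
\[
 \operatorname{osc}_Bv\aleq r_B^\theta\sum_{i\ge0}2^{-i(\theta-N/r)}\Big(\fint_{2B}f^r\Big)^{1/r}.
\]
If $d(x)<1$, the ball $B(x,2d(x))$ contains a point near which $u$ vanishes. Taylor's formula then gives $|u(x)|\aleq d(x)^s(\M f^r)^{1/r}(x)$, and \eqref{eq:hardy} follows.

The maximal cubes $Q$ with $Q^*\subset\Omega$ partition $\Omega$, and $d\aleq\ell_Q$ on each of them. Take finitely many, of total measure $T$, and let $h=\sum\ell_Q^{-s}1_Q$. Then $\|h\|_{H^{-s,p}(\Omega)}\aleq T^{1/p}$ by \eqref{eq:hardy}, while $\|h\|_{H^{-s,q}(\Omega)}\ageq T^{1/q}$ by Lemma~\ref{la:facts}(a). Now let $T\to\infty$.
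\end{proof}

\subsection{Lipschitz domains}
In the setting of \cite{ARS} the indices $a,b$ become irrelevant, and there is a gain in differentiability.

\begin{proposition}\label{pr:lip}
Let $\Omega$ be a bounded Lipschitz domain and $1<q<p\le\infty$. Then $\B$ is a precompact subset of $\tilde A^{-s+\eps}_{q,b}(\Omega)$ if and only if
\[
 \eps<\eps_0:=\Big(\frac1q-\frac1p\Big)\min(1,sp').
\]
\end{proposition}

\begin{proof}
Note that $0<\tau p'<1$, so $\eps_0<s$.

\underline{Sufficiency.}
Let $h\in\B$. Let $Z_0$ be the set of points of $\Omega$ at distance at least $1$ from $\partial\Omega$. For $i\ge1$ let $Z_i$ be the set of those at distance in $[2^{-i},2^{1-i})$. For a fixed large $i_0$, the splines $\phi_Q$, $Q\in\D_{i+i_0}$, whose supports meet $Z_i$ are supported in $\Omega$. They sum to $1$ on $Z_i$, and their cubes have total measure $\aleq2^{-i}$. Lemma~\ref{la:facts}(a) and H\"older's inequality give $h(Z_i)\aleq2^{i(s-1/p')}$.

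Take an extension of $h$ of quasi-norm at most $2$, and delete the wavelets whose support misses $\Omega$. The result is an extension $H$ supported in a fixed compact set. Its coefficients $t$, normalized as in Lemma~\ref{la:facts}(c), satisfy $\|t^{(j)}\|_{L^p}\aleq1$. The remaining wavelets of generation $j$ are either supported in $Z_0\cup\dots\cup Z_j$, or belong to cubes in a boundary layer of measure $\aleq2^{-j}$. Therefore
\[
 \|t^{(j)}\|_{L^1}\aleq2^{-js}\sum_{i\le j}h(Z_i)+2^{-j/p'}\aleq(j+1)2^{-j\min(s,1/p')}.
\]
H\"older's inequality gives $\|t^{(j)}\|_{L^q}\aleq\|t^{(j)}\|_{L^1}^{\tau p'}\aleq(j+1)2^{-j\eps_0}$. So the extensions $H$ are bounded in $B^{-s+\eps'}_{q,\infty}$ for every $\eps'<\eps_0$, and Lemma~\ref{la:facts}(d) applies.

\underline{Necessity.}
It suffices to disprove compactness in $Y_0=B^{-s+\eps_0}_{q,\infty}(\Omega)$. Put $v_j=2^{-j\min(1,sp')}$ and
\[
 h_j=2^{js}v_j^{-1/p}\sum_{Q\in\F_j}1_Q,
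\]
where $\F_j\subset\D_j$ consists of cubes with $Q^*\subset\Omega$ and has total measure $\approx v_j$. Use Lemma~\ref{la:facts}(a) in generation $j$. Since $2^{j\eps_0}v_j^\tau=1$, $\eps_0<s$ and each $h_k$ is a bounded function, we find $\liminf_{j\to\infty}\|h_j-h_k\|_{Y_0}\ageq1$ uniformly in $k$. It remains to choose $\F_j$, for large $j$, so that $h_j$ is bounded in $X(\Omega)$.

If $sp'\ge1$, take $\approx2^{j(N-1)}$ cubes at distance $\approx2^{-j}$ from $\partial\Omega$. Within distance $\aleq2^{-j}$ of each there is a cube of $\D_j$ outside $\Omega$. We cancel the moments there and apply Lemma~\ref{la:facts}(b).

If $sp'<1$, fix $Q_0$ with $Q_0^*\subset\Omega$ and let $i=j-\lfloor jsp'/N\rfloor$. Take one cube of $\D_j$ in each cube of $\D_i$ contained in $Q_0$. Each chosen cube carries mass $\approx2^{-iN}$. So the normalized wavelet coefficients of $h_j$ satisfy
\[
 \|t^{(k)}\|_{L^p}\aleq\begin{cases}2^{-ks},&k\le i,\\ 2^{-ks+(k-i)N/p'}\approx2^{-(j-k)(N/p'-s)},&i\le k\le j,\\ 2^{-(k-j)s},&k\ge j.\end{cases}
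\]
As $s<N/p'$, the $h_j$ are bounded in $B^{-s}_{p,a_0}$ for every $a_0>0$, and hence in $X$.
\end{proof}

\section{Mosco Convergence in Every Order}\label{s:mosco}

Non-empty closed convex sets $K_n\subset V$ converge to $K$ in the sense of Mosco \cite{Mo} if
\begin{enumerate}[(I)]
\item every $w\in K$ is the strong limit of a sequence $w_n\in K_n$;
\item every weak limit of a subsequence of elements $w_n\in K_n$ belongs to $K$.
\end{enumerate}
In Theorem~\ref{th:mosco} the space $Z$ need not be contained in $V$, and $V$ need not be a lattice. We therefore construct majorants by duality.

\begin{proof}[Proof of Theorem~\ref{th:mosco}]
We have $V^*=F^{-s}_{p',a'}(\Omega)$ and $Z^*=F^{-s}_{r',b'}(\Omega)$ with $r'<p'$. By Theorem~\ref{th:main}, the set $\B=\{h\ge0:\|h\|_{V^*}\le1\}$ is precompact in $Z^*$. Hence $[z]=\sup_{h\in\B}|h[z]|$ is a continuous seminorm on $Z$, and $[\psi_n-\psi]\to0$.

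On $C_c^\infty(\Omega)$ consider the sublinear functional
\[
 \mathcal N(u)=\inf\{\|v\|_V:\ v\in C_c^\infty(\Omega),\ v\ge u\}.
\]
Given $u$, the Hahn--Banach theorem provides a linear $h\le\mathcal N$ with $h[u]=\mathcal N(u)$. Since $\mathcal N\le\|\cdot\|_V$ and $\mathcal N$ vanishes on non-positive functions, $h\in\B$. Thus $\mathcal N(u)\le[u]$.

Let $z\in Z$ and $\eps>0$. Write $z=\sum_ku_k$ in $Z$, with $u_k\in C_c^\infty(\Omega)$ and $\sum_k[u_k]<[z]+\eps$. Adding almost optimal majorants of the $u_k$, we find
\[
 v\in V,\qquad v\ge z\ \text{ a.e.},\qquad\|v\|_V\le[z]+\eps .
\]
In particular $K(z)\ne\emptyset$. With $z=\psi_n-\psi$ and $\eps=1/n$ we obtain $v_n\ge\psi_n-\psi$ such that $v_n\to0$ in $V$. If $w\in K(\psi)$, then $w+v_n\in K(\psi_n)$, which proves (I). Property (II) holds because the inequality $w_n-\psi_n\ge0$ passes to distributional limits.
\end{proof}

\section*{Remarks and open questions}

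\begin{itemize}
\item The restriction $s>0$ is needed. For $s=0$, the functions $1+\sin(nx_1)$ on a ball are non-negative and bounded, but have no convergent subsequence in any $L^q$.
\item Theorem~\ref{th:main} covers $p=\infty$ as well. In Corollary~\ref{cor:main} it is enough that the $h_n\ge0$ be bounded in $B^{-s}_{\infty,\infty}(\Omega)$ and converge as distributions. The conclusion then holds for all $1<q<\infty$.
\item Proposition~\ref{pr:infinite} shows that finite measure is necessary when $p$ is close to $1$. For a single pair $(p,q)$ outside that range, we do not characterize the sets of infinite measure on which compactness holds.
\end{itemize}

\end{document}
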